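# The exact strength of determinacy in the Hausdorff–Kuratowski hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge0$ and every recursive ordinal $\eta\ge1$, we determine the exact strength of determinacy for the $\eta$-th level of the difference hierarchy over $\Sigma^0_{n+3}$. An explicit reflection property identifies the least level of $L$ over which winning strategies for all these games are definable. The $\Sigma_1$-theory of that level is complete for the corresponding game quantifier. We deduce that $\boldsymbol\Delta^0_4$ determinacy is equivalent to an $\omega$-model reflection principle for second-order arithmetic, and we prove the analogous result for every $\boldsymbol\Delta^0_{n+4}$.

## 1. Introduction

There are three basic questions about a class $\Gamma$ of Borel games on $\omega$. Which set existence principle is equivalent to $\Gamma$-determinacy? Where in $L$ do winning strategies appear? Which sets of integers are in $\Game\Gamma$, that is, of the form $\{m:\text{I wins }A^m\}$ for a uniform sequence of games in $\Gamma$?

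From $\Sigma^0_3$ upward, the best previous results are as follows.

- Welch [W1, W2, W3] located the strategies for $\Sigma^0_3$ games at the least ordinal $\beta_0$ admitting an infinite $\Sigma_2$-nesting. He showed that the $\Sigma_1$-theory of $L_{\beta_0}$ is complete for $\Game\Sigma^0_3$, and identified it with a generalized halting problem. Hachtman [H1] gave a reversal in terms of $\Pi^1_2$ monotone induction.
- Hachtman [H2], sharpening results of Friedman [F] and Martin, found the exact strength of $\Sigma^0_{1+\alpha+3}$ determinacy using a principle of reflection to admissible sets.
- Montalbán and Shore [MS1, MS2] showed that determinacy for differences of $m$ many $\Sigma^0_3$ sets is provable in $\Pi^1_{m+2}\text{-}\mathsf{CA}_0$ but not in $\Delta^1_{m+2}\text{-}\mathsf{CA}_0$. Aguilera and Welch [AW] have undertaken a finer analysis of these classes using higher nestings.
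- Aguilera and Kouptchinsky [AK] gave upper and lower bounds for finite differences at higher Borel levels. Over $\mathsf{KP}$ with the appropriate power sets, $\Sigma_m$-separation proves determinacy for $m$-fold differences, while $\Sigma_m$-collection does not.
- Determinacy for all finite differences together is equivalent to a syntactic reflection principle [MS2, PY, AK].

We answer all three questions at every level of the difference hierarchy over every $\Sigma^0_{n+3}$.

### Definitions and results

Let $\eta\ge1$ be given by a recursive well-ordering. An ordinal $\rho\le\eta$ *belongs to* II if it has the parity of $\eta$, and belongs to I otherwise. A $D_\eta(\Sigma^0_m)$ game is given by a uniformly $\Sigma^0_m$ sequence $(A_\rho)_{\rho<\eta}$. Put $A_\eta=\omega^\omega$. A play $x$ is won by the player to whom the least $\rho$ with $x\in A_\rho$ belongs. Thus $D_1(\Sigma^0_m)=\Sigma^0_m$. By the Hausdorff–Kuratowski theorem, the boldface versions of these classes, for countable $\eta$, exhaust $\boldsymbol\Delta^0_{m+1}$.

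A *level* is an $L_\alpha$ with $\alpha>\omega$ a limit ordinal. Write $\alpha\preceq_k\beta$ if $L_\alpha$ and $L_\beta$ are levels and the first is a $\Sigma_k$-elementary substructure of the second. Write $\alpha\prec_k\beta$ if also $\alpha<\beta$. Call $\beta$ *$k$-closed* if $\{\alpha:\alpha\prec_k\beta\}$ is unbounded in $\beta$.

**Definition 1.1.** For $k\in\omega$ and $\rho\ge1$, define $C(k,\rho)$ by recursion on $\rho$. An ordinal $\beta$ is in $C(k,\rho)$ if it is $(k+1)$-closed and has the following property. Whenever $\rho'<\rho$, $\varphi$ is $\Pi_{k+2}$ and $L_\beta\models\varphi(a)$, there is $\gamma\prec_k\beta$ such that $a\in L_\gamma$, $L_\gamma\models\varphi(a)$, and

- $\gamma\in C(k+1,\rho')$, if $\rho'>0$;
- $a\in L_\zeta$ for some $\zeta\prec_{k+2}\gamma$, if $\rho'=0$.

Also let $C(0,0)$ be the class of admissible ordinals above $\omega$.

**Definition 1.2.** An ordinal is *$(0,\eta)$-reflecting* if it lies in $C(0,\eta)$.

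Let $n\ge1$. A *$\rho$-reflection* of $\varphi(Z)$ is a pair $(\bar\kappa,\gamma)$ such that
$$\gamma\in C(0,\rho),\qquad \bar\kappa=\omega_n^{L_\gamma},\qquad Z\cap L_{\bar\kappa}\in L_\gamma,\qquad L_\gamma\models\varphi(Z\cap L_{\bar\kappa}).$$
An ordinal $\theta$ is *$(n,\eta)$-reflecting* if $L_\theta$ is a level in which $\kappa=\omega_n$ exists and the following holds. Whenever $\rho<\eta$, $Z\subseteq L_\kappa$ is in $L_\theta$, $\varphi$ is $\Pi_1$ and $L_\theta\models\varphi(Z)$, there is a $\rho$-reflection $(\bar\kappa,\gamma)$ of $\varphi(Z)$ with $\omega_{n-1}^{L_\theta}<\bar\kappa<\gamma<\kappa$.

Let $\theta_{n,\eta}$ be the least $(n,\eta)$-reflecting ordinal.

**Theorem A.** Let $n\ge0$, let $\eta\ge1$ be recursive, and put $\Gamma=D_\eta(\Sigma^0_{n+3})$ and $\theta=\theta_{n,\eta}$.

1. In every $\Gamma$ game, either I has a winning strategy in $L_\theta$, or II has a winning strategy definable over $L_\theta$.
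2. Some $\Gamma$ game has no winning strategy in $L_\theta$.
3. A set of integers is in $\Game\Gamma$ if and only if it is $\Sigma_1$-definable over $L_\theta$ without parameters.
4. Provably in $\Pi^1_1\text{-}\mathsf{CA}_0$, if $\eta$ is a well-ordering, then $\Gamma$-determinacy is equivalent to the existence of an $(n,\eta)$-reflecting ordinal.

The theorem relativizes to any real $z$, with $L[z]$ in place of $L$, and so covers all countable $\eta$.

**Theorem B.** For each $n\ge0$, the following are equivalent over $\Pi^1_1\text{-}\mathsf{CA}_0$.

1. $\boldsymbol\Delta^0_{n+4}$ determinacy.
2. For every real $z$ and every $z$-recursive well-ordering $\eta\ge1$, there is an $(n,\eta)$-reflecting ordinal relative to $z$.
3. Every true $\Pi^1_2$ statement about a real $z$ holds in some countable $\omega$-model of $\mathsf{ZFC}^-+{}$"$\mathcal P^n(\omega)$ exists" containing $z$.

For $n=0$, the theory in (3) can be replaced by second-order arithmetic $\mathsf Z_2$.

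The cases $\eta=1$ of Theorem A are forms of the theorems of Welch and Hachtman; in particular $\theta_{0,1}=\beta_0$. In view of the work of Aguilera and Welch, we claim no priority when $n=0$ and $\eta$ is finite. To our knowledge all other cases are new: every infinite $\eta$, and every $\eta\ge2$ when $n\ge1$. So is Theorem B. We do not treat infinite Borel ranks.

Several ideas come from earlier work. Section 3 recalls Martin's unravelling [M]. The quantifiers in Section 4 reformulate the relations in Martin's extension of Davis's proof [Da], as presented in [MS1]. Definition 1.2 extends Hachtman's principle, and the saving of one quantifier after unravelling was observed in [AK]. Section 5 uses Friedman's games, the comparison of models in [MS1], and a generalization of Welch's method for finding descending sequences. The main new ingredients are the classes $C(k,\rho)$ and a system of ordinal-ranked certificates that matches them exactly.

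## 2. Preliminaries

$\mathsf{KP}$ includes infinity and full foundation. $\mathsf{ZFC}^-$ is $\mathsf{ZFC}$ without power set, formulated with collection and well-ordering. We use these standard facts [B, De].

**(L1)** The $L$-hierarchy, $<_L$, and satisfaction for sets are uniformly $\Delta_1$ over levels. For $k\ge1$, "$L_\alpha$ is $\Sigma_k$-elementary in the universe" is uniformly $\Pi_k$.

**(L2)** If $\alpha\prec_1\beta$, then $\alpha$ is admissible. If $\beta$ is $k$-closed and $k\ge1$, then $L_\beta$ satisfies $\Sigma_k$-separation and $\Sigma_k$-collection. Moreover, witnesses to a set of true $\Sigma_k$ statements can be chosen by a function in $L_\beta$.

**(L3)** Let $\kappa$ be an uncountable cardinal of a level $L_\gamma$. Then $\kappa\prec_1\gamma$, and any subset in $L_\gamma$ of an element of $L_\kappa$ lies in $L_\kappa$. If $\kappa$ is a successor cardinal there, then $(L_\kappa,\in,Z)\models\mathsf{ZFC}^-$ for all $Z\subseteq L_\kappa$ in $L_\gamma$.

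**(L4)** A $\Sigma_1$-elementary substructure $H$ of a level $L_\gamma$ is isomorphic to a level. If $\kappa\cup\{\kappa\}\subseteq H$ and every set has size at most $\kappa$ in $L_\gamma$, then $H$ is transitive and so is itself a level.

**(L5)** A tree in an admissible set is well-founded if and only if it has a rank function in that set.

Fix $n$ and $\eta$. From now on "reflecting" means $(n,\eta)$-reflecting.

The recursion in Definition 1.1 is $\Delta_1$ over $\mathsf{KP}$. So there are formulas $c_k$ such that, for $\rho<\beta$, we have $\beta\in C(k,\rho)$ if and only if $L_\beta\models c_k(\rho)$.

**Lemma 2.1.** Let $\rho\ge1$ be recursive.

(a) $C(k+1,\rho)\subseteq C(k,\rho)$.

(b) Every $\omega$-model of $\mathsf{ZFC}^-+V=L$ satisfies $c_k(\rho)$ for all $k$.

(c) If $\beta\in C(0,\eta)$ and $\omega_n$ exists in $L_\beta$, then $\beta$ is reflecting.

(d) If $\omega_{n+1}$ exists in a level, then that ordinal is reflecting. Moreover, $\theta_{n,\eta}$ exists and is countable in $L$.

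(e) There is $\alpha\prec_1\theta_{n,\eta}$ such that $L_\alpha\models\mathsf{KP}+{}$"every set is countable".

*Proof.* (a) This is immediate by induction on $\rho$.

(b) Use induction on $\rho$ outside the model, for all $k$ at once. The Lévy reflection theorem gives $(k+1)$-closure. If $0<\rho'<\rho$, the model satisfies $c_{k+1}(\rho')$, and we reflect this together with $\varphi(a)$ to a sufficiently elementary level. For $\rho'=0$, take two $\Sigma_{k+2}$-elementary levels containing $a$.

(c) Assume $n\ge1$. Let $\kappa=\omega_n^{L_\beta}$ and $\mu=\omega_{n-1}^{L_\beta}$. Suppose $\rho'<\eta$ and $L_\beta\models\varphi(Z)$, with $\varphi$ and $Z$ as in Definition 1.2. By (a), or by (L2) if $\rho'=0$, there is $\delta<\beta$ in $C(0,\rho')$ with $\kappa,Z\in L_\delta$. Then $L_\delta\models\varphi(Z)$.

Inside $L_\beta$, take an elementary hull of $(\mu+1)\cup\{\kappa,Z\}$ in $L_\delta$ of size $\mu$. It meets $L_\kappa$ in some $L_{\bar\kappa}$ and collapses to some $L_\gamma$ with $\gamma<\kappa$. The collapse fixes $\rho'$ and sends $Z$ to $Z\cap L_{\bar\kappa}$. So $(\bar\kappa,\gamma)$ is the required reflection.

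(d) By (b) and (c), the height of any level satisfying $\mathsf{ZFC}^-+{}$"$\omega_n$ exists" is reflecting. Now apply (L3) and (L4).

(e) Let $\theta=\theta_{n,\eta}$. If $n\ge1$, take $\alpha=\omega_1^{L_\theta}$. If $n=0$, then $L_\theta$ has no uncountable cardinal by (d), and any $\alpha\prec_1\theta$ works. ∎

## 3. Unravelling

A game tree may have terminal positions, each labelled as a loss for one player. We identify a strategy for I with the tree of positions consistent with it. All plays are taken in $V$.

Fix a level $L_\theta$ in which $\kappa=\omega_n$ exists. If $n=0$, put $T=\omega^{<\omega}$. Otherwise put $\mu=\omega_{n-1}^{L_\theta}$ and use the following form of Martin's construction.

**Proposition 3.1.** Let $n\ge1$. There are a game tree $T\subseteq L_\kappa$ and a projection $\pi:T\to\omega^{<\omega}$, uniformly definable over $L_\kappa$, with these properties.

1. The preimage of each $\Pi^0_{n+2}$ set is $G_\delta$ in the space of infinite branches, with a code uniformly definable over $L_\kappa$.
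2. At each position, the set of II's moves belongs to $L_\kappa$. Every strategy for I in $L_\theta$ belongs to $L_\kappa$.
3. Suppose $\mu<\bar\kappa=\omega_n^{L_\gamma}<\gamma<\kappa$. The tree, projection and codes computed in $L_\gamma$ are the restrictions to $L_{\bar\kappa}$ of those computed in $L_\theta$. The smaller tree contains all of II's moves at each of its positions.
4. Suppose a strategy on $T$ wins the game with payoff $\pi^{-1}(A)$, and its restriction to each finite height belongs to $L_\theta$. Then it translates into a winning strategy for the same player in the game $A$. The translation preserves definability over $L_\theta$, and for I it preserves membership in $L_\theta$.

*Proof.* **One step.** Let $S$ be a game tree, $j\in\omega$, and $O$ an open set generated by a given set of positions. Let $D$ be the set of minimal nonterminal positions of length at least $2j+2$ that extend a generator. Write $D_p$ for the set of members of $D$ extending $p$.

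The tree $S'$ is played like $S$, with the following changes. Together with move $2j$, which produces a position $p$, player I plays a set $X\subseteq D_p$. Together with the next move, II either *accepts* or *challenges* some $r\in X$.

- If she accepts, play stops on reaching $D$. Player I then wins exactly when the position reached is in $X$.
- If she challenges $r$, both players must follow $r$, after which play continues as in $S$.

Terminal positions of $S$ keep their labels. An infinite play projects into $O$ exactly when II challenges, so the preimage of $O$ is clopen.

A strategy for I on $S'$ translates to $S$ as follows. He pretends that II accepts. If play reaches some $r\in X$, he switches to the line in which she challenged $r$. If play reaches $D_p\setminus X$, he makes $<_L$-least moves thereafter.

Given a strategy for II, let $R$ be the set of $r\in D_p$ that it challenges in reply to some $X$. The strategy must accept $D_p\setminus R$, and II follows that line. If play reaches $r\in R$, she switches to the line given by the least $X$ against which she challenges $r$. If play reaches $D_p\setminus R$, she makes least moves thereafter.

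For either player, every play $x$ of the translated strategy has a *lift*. This is a play of the original strategy that agrees with $x$ before move $2j$ and is no longer than $x$. The lift is either a terminal loss for the owner of the strategy, or it projects onto $x$, with the same label if terminal. The translation up to any finite height depends only on the strategy up to that height.

**Countably many steps.** Given open sets $O_0,O_1,\dots$, put $S_0=S$. Obtain $S_{j+1}$ from $S_j$ using $j$ and the preimage of $O_j$. The trees stabilize at each finite height, giving a tree $S_\infty$. A strategy on $S_\infty$ translates to every $S_j$, since only finitely many steps affect a given height.

The successive lifts of a play on $S_0$ converge to a play on $S_\infty$. If one of them is a terminal loss for the owner, so are all later ones, and so is the limit. Otherwise the limit projects onto the given play. Hence winning strategies translate to winning strategies.

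**The tree $T$.** Work with the sets of $L_\theta$, and put $T^0=\omega^{<\omega}$. Suppose the preimages of the lightface $\Sigma^0_{i+1}$ sets are uniformly open in $T^i$. Apply the construction to all of them to obtain $T^{i+1}$. They become clopen, so the preimages of the $\Sigma^0_{i+2}$ sets become uniformly open. Put $T=T^n$. This gives (1).

In the construction of $T^{i+1}$, all moves of $S_j$ from move $2j$ onward are moves of $T^i$. Inductively, each $D_p$ therefore lies in $L_{\omega_{i+1}}$, where cardinals are those of $L_\theta$. By (L3), so does each of its subsets in $L_\theta$. Thus $T^{i+1}$ is definable over $L_{\omega_{i+1}}$, and II's moves at each position form a set there. Replacement in $(L_\kappa,\in,\sigma)$ shows that a strategy $\sigma\in L_\theta$ for I lies in $L_\kappa$. This gives (2).

In (3), the two levels compute the same $T^{n-1}$, and each $D_p$ is computed absolutely from $p$ and $T^{n-1}$. The two trees differ only in the sets $X$ available to I. The codes in (1) refer only to the rounds in which II accepted, so they restrict as claimed.

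In (4), the hypothesis ensures that each set $R$ lies in $L_\theta$, so $D_p\setminus R$ is a legal move. Each finite part of the translation is obtained by finitely many definable operations within $L_\theta$. For a strategy for I in $L_\kappa$, the whole translation takes place in $L_\kappa\models\mathsf{ZFC}^-$. ∎

## 4. Constructing strategies

**Theorem 4.1.** If $\theta$ is reflecting, then every $D_\eta(\Sigma^0_{n+3})$ game has a winning strategy for I in $L_\theta$, or one for II definable over $L_\theta$.

### 4.1. Nodes and variants

Fix such a game, with payoff $A$ for I. Write $A_\rho=\bigcup_jA_{\rho,j}$ with the $A_{\rho,j}$ uniformly $\Pi^0_{n+2}$. A *node* is a sequence
$$s=((\rho_1,j_1),\dots,(\rho_l,j_l))$$
such that $\eta,\rho_1,\dots,\rho_l$ is strictly decreasing and alternates in parity. Put $\rho_s=\rho_l$, with $\rho_\varnothing=\eta$. Let $X_s$ be the player to whom $\rho_s$ does not belong, so $X_\varnothing=\mathrm I$. Write $s^-$ for the parent of $s$. A node $s$ has no children exactly when $\rho_s=0$.

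Let $L_\gamma$ be a level in which $\kappa=\omega_n$ exists, and let $T$ be its tree from Section 3. Prolong each terminal position by one infinite sequence of dummy moves, and let $[T]$ be the resulting space of branches. A branch is *genuine* if it passes through no terminal position. For a position $p$ or a set of positions $E$, write $[p]$ or $[E]$ for the open set generated. Complements are taken in $[T]$.

Let $P_{\rm I}$ be the set of genuine branches projecting into $A$, and let $P_{\rm II}=P_{\rm I}^c$. Put $B_\varnothing=[T]$. For $s\ne\varnothing$, let $B_s$ be the set of genuine branches projecting into $\bigcap_iA_{\rho_i,j_i}$. Each $B_s$ is $G_\delta$, and the definition of the winner gives
$$B_s\cap P_{X_s}\subseteq\bigcup\{B_t:t\text{ is a child of }s\}.\tag{1}$$

Open and closed sets are assumed to have codes in $L_\gamma$. A set is *simple* if it is a finite Boolean combination of $P_{\rm I}$ and open sets. For a player $X$, an *$X$-variant* is a set $(P_X\cup O)\setminus O'$, where $O$ and $O'$ are disjoint open sets. Its complement is a variant for the other player. The actual payoff $W_X$ of $X$ on $T$ is an $X$-variant. Clearly:
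$$\text{a point of }P_X\text{ in the closure of an }X\text{-variant belongs to that variant.}\tag{2}$$

Call $L_\gamma$ *adequate* if every well-founded tree on $L_\kappa$ that belongs to $L_\gamma$ has a rank function in $L_\gamma$. This holds if $\gamma$ is admissible or a limit of admissibles. It also holds if $\gamma$ is reflecting. Indeed, for $n\ge1$, the $\Pi_1$ statement "$S$ has no rank function" reflects to an admissible level, and (L5) then gives a branch through a subtree of $S$.

Since $A$ is $\Delta^1_1$, emptiness of $Z\cap B_s$, for simple $Z$, is equivalent to the well-foundedness of a tree uniformly definable over $L_\kappa$ from the code of $Z$. So this emptiness, *as a statement about $V$*, is uniformly $\Sigma_1$ over adequate levels. Here and below we allow $L_\kappa$ as a parameter.

### 4.2. Quantifiers and gluing

Let $L_\gamma$ be adequate. We define predicates $Q^s_p(Z)$ for positions $p$ and simple sets $Z$. The dual $\check Q^s_p(Z)$ means $\neg Q^s_p(Z^c)$.

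- $Q^\varnothing_p(Z)$ holds if I has a strategy from $p$, belonging to $L_\gamma$, all of whose plays lie in $Z$.
- For $s\neq\varnothing$, $Q^s_p(Z)$ holds if there is a closed set $F$, called a *witness*, such that
$$F\cap B_s\subseteq Z\quad\text{and}\quad\check Q^{s^-}_p(Z\cap F).$$

By induction, each of these predicates and duals $Q$ has the following properties. $Q_p([T])$ holds, $Q_p(\varnothing)$ fails, and $Q_p(Z)$ implies $Q_p(Z')$ whenever $Z\cap[p]\subseteq Z'$.

Put $e(s)=|s|+1$ if $n=0$, and $e(s)=|s|$ if $n\ge1$. Then
$$Q^s\text{ is uniformly }\Sigma_{e(s)}\text{ over adequate levels.}\tag{3}$$
Only the case $n\ge1$, $s=\varnothing$ needs comment. The strategies in question lie in $L_\kappa$, which is correct about well-foundedness. So $Q^\varnothing$ is first-order over $L_\kappa$ with a predicate for the code of $Z$, and hence is $\Delta_0$ in our parameters.

If $Z=(P_X\cup O)\setminus O'$ is a variant, any witness $F$ can be enlarged so that $Z\cap F$ is a variant. To see this, write $O=[E]$ with $E$ an antichain, and let $F$ be the set of branches of a tree $U$. Then $F'=F\cup[E\cap U]$ is closed, $F'\setminus F\subseteq Z$, and $F'\cap O=[E\cap U]$ is open. We make this enlargement whenever we need it.

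A *ladder from $p$* is a sequence $(E_j)_{j<\omega}$ of antichains such that $E_0=\{p\}$ and each member of $E_{j+1}$ properly extends a member of $E_j$. Say that $Q$ *glues* if, for every ladder in $L_\gamma$ from any $p$ and every simple $Z$, the conditions
$$\bigcap_j[E_j]\subseteq Z,\qquad Q_q(Z\cup[E_{j+1}])\ \text{ for all }j\text{ and all }q\in E_j\tag{4}$$
imply $Q_p(Z)$. Taking $E_2=\varnothing$ gives a special case: if $Q_p(Z\cup[E_1])$ holds and $Q_r(Z)$ holds for all $r\in E_1$, then $Q_p(Z)$ holds.

**Lemma 4.2.** Let $L_\gamma$ be adequate.

(a) $\check Q^\varnothing$ glues. If $n\ge1$ or $\gamma$ is admissible, then $Q^\varnothing$ glues.

(b) If $Q^{s^-}$ glues, so does $\check Q^s$.

(c) Suppose $\check Q^{s^-}$ glues. Then gluing holds for $Q^s$ whenever witnesses for (4) can be chosen by a function in $L_\gamma$.

(d) If $\gamma$ is $k$-closed, then $Q^s$ glues when $e(s)\le k$, and $\check Q^s$ glues when $e(s)\le k+1$.

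*Proof.* (a) Assume (4) for $\check Q^\varnothing$, and suppose $\sigma\in L_\gamma$ is a strategy from $p$ whose plays avoid $Z$. If $q\in E_j$ is consistent with $\sigma$, then by (4) some play of $\sigma$ through $q$ meets $E_{j+1}$. Iterating gives a play of $\sigma$ in $\bigcap_j[E_j]\subseteq Z$, a contradiction.

For $Q^\varnothing$, choose a strategy at each $q\in E_j$ and follow it until $E_{j+1}$ is reached. The choices can be made in $L_\gamma$, either by admissibility or, if $n\ge1$, by taking least strategies in $L_\kappa$.

(b) Assume (4) for $\check Q^s$, and suppose $F$ witnesses $Q^s_p(Z^c)$. For $q\in E_j$, the closed set $F\setminus[E_{j+1}]$ satisfies the first requirement for witnessing $Q^s_q(Z^c\setminus[E_{j+1}])$. It must fail the second, so $Q^{s^-}_q(Z\cup F^c\cup[E_{j+1}])$ holds. Gluing gives $Q^{s^-}_p(Z\cup F^c)$, contrary to the choice of $F$.

(c) Let the witness $F_q$ at $q$ be the set of branches of a tree $U_q$. Note that $q\in U_q$. Let $U$ be the tree through $p$ that follows $U_q$ from each $q\in E_j$ it reaches, up to and including its arrival at $E_{j+1}$. Let $F$ be its set of branches, and put $E'_j=E_j\cap U$.

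A branch in $F$ either meets every $E_j$, or lies in $F_q\setminus[E_{j+1}]$ for the last $q\in E_j$ that it meets. Hence $F\cap B_s\subseteq Z$. For $q\in E'_j$ we have
$$[q]\cap F_q\cap(Z\cup[E_{j+1}])\subseteq(Z\cap F)\cup[E'_{j+1}].$$
Also $\bigcap_j[E'_j]\subseteq Z\cap F$. Gluing $\check Q^{s^-}$ along $(E'_j)$ gives $\check Q^{s^-}_p(Z\cap F)$. So $F$ is a witness.

(d) Use induction on $|s|$, with (a)–(c), (3) and (L2). ∎

### 4.3. Building ladders

For $s\ne\varnothing$, let $\mathrm{Reg}(s)$ be the statement that $\check Q^{s^-}_p(Z)$ implies $Q^s_p(Z)$ for all $p$ and all $X_s$-variants $Z$.

**Lemma 4.3.** Let $s\ne\varnothing$ and $e=e(s)$. Let $W$ be an $X_{s^-}$-variant such that $\check Q^s_p(W)$ holds in $L_\gamma$. Assume one of the following.

(i) $\gamma$ is $e$-closed, and $\mathrm{Reg}(t)$ holds in $L_\gamma$ for all children $t$ of $s$.

(ii) $\rho_s=0$, $e\ge2$, and $L_\kappa$ and the code of $W$ lie in $L_\zeta$ for some $\zeta\prec_e\gamma$.

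(iii) $\rho_s=0$, $e=1$, and $\gamma$ is admissible.

Then $L_\gamma$ is adequate, and there is a ladder $(E_j)$ from $p$, definable over $L_\gamma$, such that $\bigcap_j[E_j]\subseteq W$ and
$$Q^{s^-}_q(W\cup[E^q])\text{ holds in }L_\gamma\text{ for all }j\text{ and all }q\in E_j.\tag{5}$$
Here $E^q$ is the set of members of $E_{j+1}$ extending $q$. In cases (i) and (ii), $E^q\in L_\gamma$. In case (iii), we have $n\ge1$ and $s^-=\varnothing$, and (5) means that I has a strategy from $q$ in $L_\gamma$ whose plays all lie in $W\cup[E^q]$.

*Proof.* Adequacy is clear in cases (i) and (iii). In case (ii), consider the $\Pi_e$ sentence "every set lies in an admissible $\Sigma_{e-2}$-elementary level". Each instance with a parameter from $L_\zeta$ is witnessed in $L_\gamma$ by $\zeta$, and so holds in $L_\zeta$. Hence the sentence holds in $L_\zeta$, and therefore in $L_\gamma$. Thus $L_\gamma$ is adequate and $\gamma$ is $(e-2)$-closed, so $\check Q^{s^-}$ glues.

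Write $B_s=\bigcap_jO_j$ with each $O_j$ open. List the children of $s$, if any, as $t_0,t_1,\dots$. We attach to each $q\in E_j$ a variant $W_q\subseteq W$ satisfying $\check Q^s_q(W_q)$, beginning with $W_p=W$.

Let $q\in E_j$. If $s$ has children, use $\mathrm{Reg}(t_j)$ to choose the least closed $F_q$ such that
$$F_q\cap B_{t_j}\subseteq W_q,\qquad V_q:=W_q\cap F_q\text{ is a variant},\qquad\check Q^s_q(V_q).$$
If $s$ has no children, put $V_q=W$. Let $D_q$ be the least antichain of proper extensions of $q$ with $[D_q]=[q]\cap O_j$. Put
$$E^q=\{r\in D_q:\check Q^s_r(V_q)\},$$
and set $W_r=V_q$ for $r\in E^q$. Membership in $E_j$ is witnessed by a finite sequence of these choices, so the ladder is definable over $L_\gamma$.

*Proof of (5) in cases (i) and (ii).* Put $D'=D_q\setminus E^q$. Then $D'$, and a choice of witnesses for $Q^s_r(V_q^c)$ for $r\in D'$, belong to $L_\gamma$. In case (i) this is (L2). In case (ii), the set $\{r:Q^s_r(W^c)\}$ and a choice of witnesses are definable over $L_\zeta$.

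Suppose $Q^{s^-}_q(V_q\cup[E^q])$ fails. The closed set $[q]\setminus[E^q]$ meets $B_s$ only inside $[D']$, so it witnesses $Q^s_q(V_q^c\cup[D'])$. By Lemma 4.2(c), $Q^s_q(V_q^c)$ holds. This contradicts $\check Q^s_q(V_q)$.

*Proof of (5) in case (iii).* For $\alpha<\gamma$, let $D'_\alpha$ be the set of $r\in D_q$ for which the $\Sigma_1$ statement $Q^s_r(W^c)$ is verified in $L_\alpha$. The preceding argument, with $D'_\alpha$ in place of $D'$, gives a strategy in $L_\kappa$ whose plays lie in $W\cup[D_q\setminus D'_\alpha]$.

This property of a strategy and $\alpha$ is $\Delta_1$, and it becomes stronger as $\alpha$ grows. If every strategy in $L_\kappa$ failed at some $\alpha$, admissibility would give one $\alpha$ at which all fail. So a single strategy works for all $\alpha$. Since $D_q$ is an antichain, its plays lie in $W\cup[E^q]$.

*Plays through the whole ladder.* Suppose $x$ passes through $q_j\in E_j$ for every $j$. Then $x\in B_s$. The sets $W_{q_j}$ decrease, and $W_{q_j}$ meets $[q_j]$. So $x$ lies in the closure of each of them, and hence in each $F_{q_j}$. If $x\in B_{t_j}$ for some $j$, then $x\in W$ by the choice of $F_{q_j}$. Otherwise $x\in P_{X_{s^-}}$ by (1), and $x\in W$ by (2). ∎

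**Lemma 4.4.** Suppose $e(s)=k+2$, $\beta\in C(k,\rho)$ with $\rho>\rho_s$, and $\omega_n$ exists in $L_\beta$. Then $\mathrm{Reg}(s)$ holds in $L_\beta$.

*Proof.* We use induction on $\rho_s$. Let $Z$ be an $X_s$-variant for which $Q^s_p(Z)$ fails, and put $W=Z^c$. We must prove $Q^{s^-}_p(W)$.

The statement $\check Q^s_p(W)$ is $\Pi_{k+2}$. Apply Definition 1.1 with $\rho'=\rho_s$, including $L_\kappa$ among the parameters, to reflect it to some $\gamma\prec_k\beta$. Both levels have the same tree $T$. If $\rho_s=0$, case (ii) of Lemma 4.3 applies. Otherwise $\gamma\in C(k+1,\rho_s)$, and case (i) applies by induction.

The resulting ladder belongs to $L_\beta$. The statements (5) are $\Sigma_{k+1}$, so they persist from $L_\gamma$ to $L_\beta$. Since $\beta$ is $(k+1)$-closed, $Q^{s^-}$ glues in $L_\beta$. This gives $Q^{s^-}_p(W)$. ∎

**Lemma 4.5.** Let $\theta$ be reflecting, and work in $L_\theta$. Let $|s|=1$ and let $Z$ be a II-variant. Let $N\in L_\theta$ be a set of positions of equal length such that $\check Q^\varnothing_q(Z)$ holds for all $q\in N$. If $n=0$, assume $N$ is a singleton. Then a single closed set witnesses $Q^s_q(Z)$ for all $q\in N$.

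*Proof.* For $n=0$ this is Lemma 4.4. Let $n\ge1$ and suppose the conclusion fails. Its failure is a $\Pi_1$ statement about $L_\kappa$, $N$ and the code of $Z$, which we code by one subset of $L_\kappa$. Take a $\rho_s$-reflection $(\bar\kappa,\gamma)$ as in Definition 1.2. Let $\bar Z$ be the restriction of $Z$ to the smaller tree.

In $L_\gamma$ there is $q\in N\cap L_{\bar\kappa}$ for which $Q^s_q(\bar Z)$ fails. Otherwise admissibility would let us collect witnesses $F_q$, and $\bigcup_q(F_q\cap[q])$ would contradict the reflected statement.

Apply Lemma 4.3 in $L_\gamma$ to $q$ and $\bar Z^c$. If $\rho_s=0$, case (iii) applies. Otherwise case (i) applies by Lemma 4.4. Concatenate the least strategies given by (5) along the ladder. The result is a strategy for I from $q$ whose plays avoid $\bar Z$. It is definable over $L_\gamma$, and so belongs to $L_\theta$. By Proposition 3.1(3), it is a strategy on the full tree $T$ whose plays avoid $Z$. This contradicts $q\in N$. ∎

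*Proof of Theorem 4.1.* Work in $L_\theta$. If $Q^\varnothing_\varnothing(W_{\rm I})$ holds, then I has the required strategy by Proposition 3.1(4).

Otherwise $\check Q^\varnothing_\varnothing(W_{\rm II})$ holds. List the nodes of length one as $t_0,t_1,\dots$. We build a strategy $\tau$ for II. To each position $q$ of length $2j$ consistent with $\tau$, we attach a II-variant $Z_q$ with $\check Q^\varnothing_q(Z_q)$, starting with $W_{\rm II}$.

By Lemma 4.5, choose a closed $F_q$ such that $F_q\cap B_{t_j}\subseteq Z_q$, the set $Z_q\cap F_q$ is a variant, and $\check Q^\varnothing_q(Z_q\cap F_q)$ holds. This last property survives any move of I. Since $Q^\varnothing$ glues, II has a reply that preserves it. Let $\tau$ make the least such reply, and attach $Z_q\cap F_q$ to the new position.

If $n\ge1$, apply Lemma 4.5 to all the positions of length $2j$ consistent with $\tau$ at once. Then $Z_q$ and $F_q$ depend only on $j$, so each finite-height part of $\tau$ belongs to $L_\theta$. For every $n$, making least choices ensures that $\tau$ is definable over $L_\theta$.

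A play $x$ of $\tau$ lies in the closure of every variant attached along it, and hence in every $F_{x\restriction2j}$. If $x\in B_{t_j}$ for some $j$, then $x\in W_{\rm II}$. Otherwise (1) and (2) give the same conclusion. So $\tau$ wins. If $n\ge1$, translate it by Proposition 3.1(4). ∎

## 5. Detecting ill-founded models

In this section and the next, a *model* is an $\omega$-model of
$$\mathsf{KP}+V=L+\text{“every set is countable”}$$
with domain $\omega$, presented by its elementary diagram. Being such a diagram is a $\Pi^0_2$ condition.

If a model is ill-founded, its standard ordinals form an admissible ordinal $\beta$ [B], and $L_\beta$ is an initial segment of its constructible hierarchy. There is no least nonstandard ordinal. So we have *overspill*: a definable property of all standard ordinals holds up to some nonstandard ordinal.

A pair $x=(M_{\rm I},M_{\rm II})$ of models is *mixed* if:

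- one model is well-founded, say $L_\alpha$;
- the other is ill-founded, and its standard ordinals form an ordinal $\beta<\alpha$;
- $L_\beta$ has at most $n$ uncountable cardinals.

The player with the well-founded model is *honest*, and the other is *dishonest*.

**Theorem 5.1.** There is a $D_\eta(\Sigma^0_{n+3})$ winning condition on pairs of models with the following properties on mixed pairs. If II is honest, she wins. If I is honest and $M_{\rm I}$ contains no reflecting ordinal, he wins.

The formulas below make sense for all pairs. We describe their meaning for a fixed mixed pair.

### 5.1. Identifying the common part

Put $\kappa_0=\omega$. If $\kappa_i<\beta$, let $\kappa_{i+1}$ be the next cardinal of $L_\beta$, or $\beta$ if there is none. The assertion "$\kappa_i<\beta$" includes the assertion that $\kappa_i$ is defined. A *name* for an object in a model is the integer that represents it.

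Suppose we have names for $\kappa_1,\dots,\kappa_i$ in both models. In either model, let $u(y)$ be the $<_L$-least well-ordering of a subset of $\kappa_i$ whose order type is the position of $y$ in $<_L$. It exists because every set is countable. For $y$ and $y'$ in different models, put
$$y\approx_i y'\iff u(y)=u(y')\ \text{ and }\ u(u(y))=u(u(y')).$$
Here the two copies of $\kappa_i$ are identified by numerals if $i=0$, and by $\approx_{i-1}$ otherwise.

*The relation $\approx_i$ is exactly the identity on $L_{\kappa_{i+1}}$.* Indeed, for $y\in L_{\kappa_{i+1}}$, both orderings lie in $L_{\kappa_{i+1}}$ by (L3), and the two models compute them in the same way. Conversely, suppose $y\approx_i y'$, with $y'$ in the ill-founded model. Then $u(u(y'))$ is truly a well-ordering, so $u(y')\in L_\beta$. It follows that $y=y'\in L_{\kappa_{i+1}}$.

By induction, $\approx_i$ is $\Pi^0_{i+1}$ in the pair and the names, and its domain in either model is $\Sigma^0_{i+2}$. An integer names $\kappa_{i+1}$ exactly when it represents the least ordinal outside that domain. This condition is $\Pi^0_{i+3}$. Such a name always exists in the well-founded model. It exists in the other model exactly when $\kappa_{i+1}<\beta$.

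In particular, naming $\kappa_1,\dots,\kappa_n$ is a $\Pi^0_{n+2}$ condition. If both models name these ordinals, then $\approx_n$ is the identity on all of $L_\beta$, and the identification of the two copies of $\kappa_n$ is recursive in the jump $x^{(n)}$.

In that situation, let $b$ and $b'$ be limit ordinals of different models, both outside the domain of $\approx_n$. For $k\ge1$, let $\mathrm{Ag}_k(b,b')$ be the following statement.

> For every $\Pi_{k-1}$ formula $\psi$ and all $a\approx_n a'$: if $y$ is the $<_L$-least solution of $\psi(y,a)$ in $L_b$, then $\psi(y',a')$ has a $<_L$-least solution $y'$ in $L_{b'}$, and $y\approx_n y'$.

Let $\mathrm{Ag}_0$ be true. These statements are uniformly $\Pi^0_{n+2}$. The Tarski–Vaught test gives
$$\mathrm{Ag}_k(b,b')\ \Longrightarrow\ L_\beta\preceq_{\Sigma_k}L_b.\tag{6}$$
Conversely, for $k\geq1$,
$$L_\beta\preceq_{\Sigma_k}L_b\ \text{ and }\ L_\beta\preceq_{\Sigma_{k-1}}L_{b'}\ \Longrightarrow\ \mathrm{Ag}_k(b,b'),\tag{7}$$
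because both least solutions are then the least solution in $L_\beta$.

### 5.2. Computing a descending sequence

**Lemma 5.2.** Suppose $\kappa=\kappa_n<\beta$, and the ill-founded model $M$ has a nonstandard limit ordinal $b$ with $L_\beta\prec_{\Sigma_k}L_b$. If $\beta\notin C(k,1)$, then $x^{(n)}$ computes an infinite descending sequence of ordinals of $M$.

*Proof.* Every set has size at most $\kappa$ in $L_\beta$.

First, $\beta$ is $k$-closed. For $k=0$ this follows from admissibility. For $k\ge1$ and $a\in L_\beta$, close $\kappa\cup\{\kappa,a\}$ in $L_b$ under least solutions of $\Pi_{k-1}$ formulas. The closure belongs to $M$ and is a $\Sigma_k$-elementary substructure of $L_\beta$. By (L4) it is a level, and its height is below $\beta$ because $\beta\notin M$.

Next we find $a\in L_\beta$ and a nonstandard $b_0\le b$ with the following property.

> $(*)$ In $M$ there are no $\zeta\prec_{k+2}\gamma\preceq_{k+1}c\preceq_k b$ such that $\zeta$ is standard, $a\in L_\zeta$, and $c\le b_0$ is nonstandard.

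In any such configuration $L_\beta\prec_{\Sigma_k}L_c$, and hence $\zeta\prec_{k+1}\beta$. So if $\beta$ is not $(k+1)$-closed, it suffices to take $a$ of sufficiently large rank.

Otherwise, let $\varphi(a)$ witness the failure of the clause $\rho'=0$ in Definition 1.1. By overspill, choose a nonstandard $b_0\le b$ such that no $\gamma\le b_0$ with $\gamma\preceq_k b$ both satisfies $\varphi(a)$ and has some $\zeta\prec_{k+2}\gamma$ with $a\in L_\zeta$. In a configuration as in $(*)$, the statement $\varphi(a)$ would pass from $L_\beta$ to $L_\zeta$ and then to $L_\gamma$. So $(*)$ holds.

Put $P=\kappa\cup\{\kappa,a\}$, and define in $M$
$$K=\{c\le b_0: c\preceq_k b,\ P\subseteq L_c,\ L_c\models\text{“every set has size at most }\kappa\text{”}\}.$$
This set is closed in $M$. It is unbounded below $\beta$, by $k$-closure if $k\ge1$ and by admissibility if $k=0$. Hence it has a nonstandard member.

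**Claim.** If $c$ is a nonstandard limit point of $K$, then some $\Sigma_{k+2}$ sentence with parameters in $P$ is true in $L_c$ and false in $L_\beta$.

Suppose not. We use two families of partial functions, defined uniformly in all $k$-closed levels, and in particular in $L_c$ and $L_\beta$.

For $\psi\in\Pi_k$, let $w_\psi(\vec p)$ be the least solution of $\psi(y,\vec p)$. Its graph is $\Sigma_{k+1}$, because the value can be verified in any $\Sigma_k$-elementary level containing it and $\vec p$. Call compositions of these functions *terms*.

For $\psi\in\Pi_{k+1}$ and a term $t$, put $z_{\psi,t}(\vec p)=\zeta$ if:

- $L_\zeta$ is $\Sigma_{k+1}$-elementary in the universe and contains $\vec p$;
- $L_\zeta\models\neg\exists y\,\psi(y,\vec p)$;
- $\psi(t(\zeta,\vec q),\vec p)$ holds for some $\vec q\in L_\zeta$.

This relation is $\Sigma_{k+2}$. It is also single-valued. If $\zeta<\zeta'$ both satisfied it, then $t(\zeta,\vec q)$ would be a solution of $\psi$ in $L_{\zeta'}$, contrary to the second condition.

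Let $H\in M$ be the closure of $P$ in $L_c$ under both families. For each element of $H$, choose an expression that produces it from $P$. The statement that an expression is defined is $\Sigma_{k+2}$, and so is the statement that the value of one expression belongs to the value of another. By our supposition, evaluating the chosen expressions in $L_\beta$ gives an $\in$-preserving map $H\to L_\beta$. So $H$ is well-founded. By (L4), $H=L_\zeta$ for a standard $\zeta\prec_{k+1}c$.

Again by (L4), the closure of $L_\zeta\cup\{\zeta\}$ in $L_c$ under terms is some $L_\gamma$ with $\zeta<\gamma\preceq_{k+1}c$. Suppose a $\Pi_{k+1}$ formula $\psi(y,\vec p)$, with $\vec p\in L_\zeta$, has a solution in $L_\gamma$ but none in $L_\zeta$. That solution has the form $t(\zeta,\vec q)$. Then $\zeta=z_{\psi,t}(\vec p)\in H=L_\zeta$, which is absurd. Hence $\zeta\prec_{k+2}\gamma$, contradicting $(*)$. This proves the Claim.

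Now suppose we are given a nonstandard $c\in K$. We find a smaller one. If $K\cap c$ has a largest element, take it. It is nonstandard because $K$ is unbounded below $\beta$.

Otherwise $c$ is a limit point of $K$. Search for a sentence $\exists y\,\psi(y,\vec p)$ as in the Claim, a witness $y\in L_c$, and $c'\in K\cap c$ with $y\in L_{c'}$. If $y$ were in $L_\beta$, the $\Pi_{k+1}$ statement $\psi(y,\vec p)$ would persist down to $L_\beta$. So $c'$ is nonstandard.

Truth in $L_\beta$ can be read from the diagram of the well-founded model. The procedure therefore uses only the two diagrams, finitely many fixed names, and the identification of the two copies of $\kappa$. It is recursive in $x^{(n)}$. ∎

### 5.3. Certificates

We define five kinds of *certificate* for a player $X$ with opponent $Y$. Each has a rank below $\eta$. Ranks are represented in the models through the given recursive ordering.

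**Type 1, rank 0.** An index for an infinite descending sequence of ordinals of $M_Y$, recursive in $x^{(n)}$.

**Type 2, rank 0.** An $i$ with $1\le i<n$ such that both models name $\kappa_1,\dots,\kappa_{i-1}$, and $M_X$ names $\kappa_i$ but $M_Y$ does not.

**Type 3, rank $\rho\ge1$.** This consists of names for $\kappa_1,\dots,\kappa_n$ in both models, an integer $k\ge1$, a $\Pi_{k+1}$ formula $\varphi$, elements $a,b\in M_X$, and elements $a',b',c\in M_Y$, such that:

- $a\approx_n a'$, the elements $b,b'$ are limit ordinals, $c\le b'$, and $b,c$ lie outside the domain of $\approx_n$;
- $\mathrm{Ag}_k(b,b')$ and $\mathrm{Ag}_{k-1}(b',b)$ hold;
- in $M_X$, $L_b\models\varphi(a)$;
- in $M_Y$, there is no $\gamma\le c$ such that $\gamma\preceq_{k-1}b'$, $a'\in L_\gamma$, $L_\gamma\models\varphi(a')$ and $\gamma\in C(k,\rho)$.

The last two types occur only for $n\ge1$. Each includes names for $\kappa_1,\dots,\kappa_{n-1}$ in both models and a name for $\kappa=\kappa_n$ in $M_X$. Say that $Z'\in M_Y$ *traces* a subset $Z\in M_X$ of $L_\kappa$ if
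$$y\in Z\iff y'\in Z'\qquad\text{whenever }y\approx_{n-1}y'.$$
This condition is $\Pi^0_{n+1}$. Call $Z$ *untraced* if no element of $M_Y$ traces it. That condition is $\Pi^0_{n+2}$.

**Type 4, rank 0.** An untraced subset of $L_\kappa$ in $L_{\kappa+\omega}^{M_X}$.

**Type 5, rank $\rho\ge0$.** This consists of a $\Pi_1$ formula $\varphi$, elements $b,Z,R\in M_X$, and elements $c,Z',R'\in M_Y$, such that:

- $b$ is an ordinal, and $L_{b+\omega}^{M_X}$ contains an untraced subset of $L_\kappa$;
- in $M_X$, we have $Z\subseteq L_\kappa$, $Z\in L_b$ and $L_b\models\varphi(Z)$, and $R$ well-orders a subset of $\kappa$ in some type $\delta$ with $Z\in L_\delta$;
- $Z'$ traces $Z$, $R'$ traces $R$, and $c$ is an ordinal outside the domain of $\approx_{n-1}$;
- in $M_Y$, the relation $R'\cap(c\times c)$ is isomorphic to an ordinal, and $\varphi(Z')$ has no $\rho$-reflection $(\bar\kappa,\gamma)$ with $\kappa_{n-1}<\bar\kappa\le c$.

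Every type except Type 2 is a $\Pi^0_{n+2}$ condition on finitely many integers. Type 2 is a Boolean combination of $\Sigma^0_{n+2}$ conditions. So "$X$ has a certificate of rank $\rho$" is $\Sigma^0_{n+3}$, uniformly in $\rho$.

For $\rho\ge1$, say that a mixed pair has *defect $\rho$* if $\kappa_n<\beta$ and, for some $k$, both of the following hold:

- the ill-founded model has a nonstandard limit ordinal $b$ with $L_\beta\prec_{\Sigma_k}L_b$;
- $\beta\notin C(k,\rho)$.

**Lemma 5.3.** The following hold for every mixed pair.

(a) If the dishonest player has a certificate of rank $\rho$, then $\rho\ge1$ and the pair has defect $\rho$.

(b) If the pair has defect $\rho\le\eta$, then the honest player has a certificate of rank below $\rho$.

(c) If the well-founded model contains no reflecting ordinal, then the honest player has a certificate of rank below $\eta$.

*Proof.* (a) Let $X$ be dishonest. Types 1 and 2 are plainly impossible. In the remaining types $M_X$ names $\kappa_n$, so $\kappa_n<\beta$. Every subset of $L_{\kappa_n}$ in $L_\beta$ is traced by itself, so Type 4 is impossible too.

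In Type 3, $b$ is nonstandard, and $L_\beta\prec_{\Sigma_k}L_b$ by (6). Hence $L_\beta\models\varphi(a)$. Also $\beta\le c$, and $\beta\preceq_{k-1}b'$ by (6). The last clause, applied to $\gamma=\beta$, gives $\beta\notin C(k,\rho)$.

In Type 5, the first clause forces $b$ to be nonstandard. Since $c\ge\kappa$ and $M_Y$ is well-founded, $R$ is truly a well-ordering. So $\delta$ is standard and $Z\in L_\beta$. Thus $L_\beta\models\varphi(Z)$, where $Z=Z'\cap L_\kappa$ and $\kappa=\omega_n^{L_\beta}$. If $\beta$ were in $C(0,\rho)$, then $(\kappa,\beta)$ would be a forbidden $\rho$-reflection. So $\beta\notin C(0,\rho)$. Since $\beta$ is admissible, $\rho\ge1$. The pair has defect $\rho$, with $k=0$.

(b) Let $k$ and $b'$ witness the defect. If $\beta\notin C(k,1)$, Lemma 5.2 gives a certificate of Type 1.

Otherwise Definition 1.1 fails for some $\rho'$ with $1\le\rho'<\rho$ and some $\Pi_{k+2}$ statement $\varphi(a)$ true in $L_\beta$. We form a Type 3 certificate of rank $\rho'$, using the integer $k+1$ and $b=\beta$. The agreement conditions hold by (7). For standard $\gamma$, the relation $\gamma\preceq_k b'$ is equivalent to $\gamma\prec_k\beta$. So the last clause holds for every standard $c$. By overspill it holds for some nonstandard $c\le b'$.

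(c) If $\kappa_n<\beta$, then $\beta\notin C(0,\eta)$ by Lemma 2.1(c). The pair has defect $\eta$, and (b) applies. If $\kappa_i=\beta$ for some $i<n$, there is a certificate of Type 2.

It remains to consider $n\ge1$ and $\kappa=\kappa_n=\beta$. Put $\mu=\kappa_{n-1}$, and let $X$ be the honest player.

No surjection $f:\mu\to\kappa$ is traced. If $f'$ traced $f$, the ordinals $\min\{\xi:(\nu,\xi)\in f'\}$, for $\nu<\mu$, would be exactly the standard ordinals of $M_Y$, contradicting overspill. Such a surjection exists in $M_X$. So $M_X$ has a least limit ordinal $b\ge\kappa$ such that $L_{b+\omega}$ contains an untraced subset of $L_\kappa$. If $b=\kappa$, we have a certificate of Type 4.

Suppose $b>\kappa$. Every subset of $L_\kappa$ in $L_b$ is traced. Hence $\kappa$ is a cardinal of $L_b$, and $\kappa=\omega_n^{L_b}$ by (L3). It is the largest cardinal of $L_b$, by Lemma 2.1(d).

Since $b$ is not reflecting, Definition 1.2 fails for some $\rho<\eta$, $\varphi$ and $Z$. Choose $\delta<b$ with $Z\in L_\delta$, and a well-ordering $R\in L_b$ of a subset of $\kappa$ of type $\delta$. Let $Z'$ and $R'$ trace $Z$ and $R$.

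We check the last clause of Type 5 for standard $c$. The relation $R'\cap(c\times c)=R\cap(c\times c)$ is a well-ordering in $L_\kappa$, so it is isomorphic to an ordinal there. Any $\bar\kappa$ with $\mu<\bar\kappa\le c$ is collapsed in $L_\kappa$. So a $\rho$-reflection $(\bar\kappa,\gamma)$ of $\varphi(Z')$ in $M_Y$ would have $\gamma<\kappa$. It would then be a $\rho$-reflection of $\varphi(Z)$ of the kind we have excluded. By overspill, the clause holds for some nonstandard $c$. This gives a certificate of Type 5. ∎

*Proof of Theorem 5.1.* For $\rho<\eta$, let $A_\rho$ be the set of pairs for which the player to whom $\rho$ belongs has a certificate of rank at most $\rho$. Parity in a recursive well-ordering is $\Delta^0_3$, so this sequence is uniformly $\Sigma^0_{n+3}$.

Fix a mixed pair, and suppose $\rho<\eta$ is least such that the pair lies in $A_\rho$. If $\rho$ belonged to the dishonest player, Lemma 5.3(a) and (b) would give the honest player a certificate of some rank $\rho'<\rho$. One of $\rho'$ and $\rho'+1$ belongs to the honest player. That ordinal is at most $\rho$ and differs from $\rho$, contradicting minimality. So the honest player wins whenever such a $\rho$ exists.

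If no such $\rho$ exists, II wins. This proves the assertion about II. Under the hypothesis on I, Lemma 5.3(c) gives him a certificate of some rank $\rho'<\eta$. Whichever of $\rho'$ and $\rho'+1$ belongs to I is below $\eta$. So such a $\rho$ exists, and I wins. ∎

## 6. Proof of Theorem A

Let $\psi$ and $\chi$ be properties of ordinals that are $\Delta_1$ over $\mathsf{KP}+V=L$, possibly in the parameter $\eta$. In the game $G(\psi,\chi)$, each player plays the diagram of a model. The requirements are
$$M_{\rm I}\models\exists\delta\,\bigl(\psi(\delta)\wedge\forall\delta'<\delta\ \neg\chi(\delta')\bigr),$$
$$M_{\rm II}\models\exists\delta\,\bigl(\chi(\delta)\wedge\forall\delta'\le\delta\ \neg\psi(\delta')\bigr).$$
If I fails to produce such a model, he loses. If he succeeds and II fails, he wins. If both succeed, Theorem 5.1 decides the winner.

This game is in $\Gamma$, uniformly in $\psi$ and $\chi$. Indeed, the requirements are $\Pi^0_2$. We intersect every $A_\rho$ with the set where both players succeed. For $\rho$ belonging to I, we then add the set where only I succeeds.

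**Lemma 6.1.** Let $\delta$ be the least ordinal satisfying $\psi$ or $\chi$, and let $L_\alpha$ be a model with $\delta<\alpha$.

(a) If $\psi(\delta)$ holds and no ordinal below $\alpha$ is reflecting, then I wins by playing $L_\alpha$.

(b) If $\psi(\delta)$ fails and no ordinal below $\delta$ is reflecting, then II wins by playing $L_\alpha$.

*Proof.* In each case $L_\alpha$ meets the player's requirement. Suppose the opponent's model meets the other requirement. By absoluteness, $\delta$ cannot be a standard ordinal of that model, and its witness cannot be a standard ordinal below $\delta$. So that model is ill-founded, and its standard ordinals form some $\beta\le\delta<\alpha$. By Lemma 2.1(d), $L_\beta$ has at most $n$ uncountable cardinals. The pair is therefore mixed, and Theorem 5.1 applies. ∎

For a recursively coded Borel game, "$X$ has a winning strategy" is expressed by a $\Sigma_1$ sentence. It asserts the existence of a strategy together with a rank function for the tree searching for a play that defeats it. If a winning strategy lies in $L_\theta$, this sentence holds in $L_\theta$. Fix $\alpha\prec_1\theta$ as in Lemma 2.1(e).

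**Part (1)** is Theorem 4.1.

**Part (2).** By the recursion theorem, there is a game $G=G(\psi,\chi)$ such that
$$\psi(\delta)\iff L_\delta\models\text{“II has a winning strategy in }G\text{”},$$
$$\chi(\delta)\iff L_\delta\models\text{“I has a winning strategy in }G\text{”},$$
using the $\Sigma_1$ sentences just described. Suppose $L_\theta$ contains a winning strategy for $G$. Then the least $\delta$ satisfying $\psi$ or $\chi$ is below $\alpha$.

If $\psi(\delta)$ holds, then II has a winning strategy, and so does I by Lemma 6.1(a). Otherwise $\chi(\delta)$ holds, so I has a winning strategy, and so does II by Lemma 6.1(b). Both cases are impossible.

**Part (3).** By (1), I wins a $\Gamma$ game exactly when $L_\theta$ satisfies the corresponding $\Sigma_1$ sentence. So every $\Game\Gamma$ set is $\Sigma_1$ over $L_\theta$.

Conversely, let $\varphi$ be a $\Sigma_1$ sentence. Let $\psi(\delta)$ say that $L_\delta\models\varphi$, and let $\chi(\delta)$ say that $\delta$ is reflecting. If $L_\theta\models\varphi$, then $\psi$ holds below $\alpha$, and I wins $G(\psi,\chi)$ by Lemma 6.1(a). Otherwise the least ordinal satisfying $\psi$ or $\chi$ is $\theta$. Then II wins by Lemma 6.1(b), using any countable model $L_{\alpha'}$ with $\alpha'>\theta$. The game depends recursively on $\varphi$, which proves (3).

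**Part (4).** The arguments above concern countable structures with satisfaction relations. $\Pi^1_1$-comprehension supplies the standard parts of these structures and the sets of well-founded trees coded in them. Every induction we used is on a statement arithmetical in such data. So Theorem 4.1 and Lemma 6.1 are provable in $\Pi^1_1\text{-}\mathsf{CA}_0$. In particular, a reflecting ordinal gives determinacy.

Conversely, suppose that the game $G$ from part (2) is determined. Shoenfield's theorem is provable in $\Pi^1_1\text{-}\mathsf{CA}_0$ [S, §VII.4], so there is a least $\delta$ satisfying $\psi$ or $\chi$. Take a countable admissible level above $\delta$. If it has an uncountable cardinal, cut it off at its $\omega_1$, which is still above $\delta$ by (L3). This gives a model $L_\alpha$ with $\delta<\alpha$. If there were no reflecting ordinal, Lemma 6.1 would give the same contradiction as in part (2).

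All the arguments relativize, using a constant for $z$ in the models. ∎

## 7. Proof of Theorem B

**(1)⇔(2).** By the Hausdorff–Kuratowski theorem [K, 22.27], $\boldsymbol\Delta^0_{n+4}$ is the union of the classes $D_\eta(\Sigma^0_{n+3}(z))$. Its usual effective proof works in our base theory. One codes finitely many jumps together with their least witnesses, making the given set $\Delta^0_2$ on a closed subset of Baire space, and takes the Kleene–Brouwer ordering of the tree of mind changes. Now apply the relativized Theorem A(4).

**(3)⇒(2).** Suppose (2) fails for $z$ and $\eta$. The nonexistence of a countable reflecting ordinal is a $\Pi^1_2$ statement about $z$. Let $M$ be an $\omega$-model of this statement as in (3).

The model $L[z]^M$ satisfies $\mathsf{ZFC}^-+V=L[z]+{}$"$\omega_n$ exists". Since $\eta$ is a true well-ordering, it also satisfies $c_0(\eta)$, by Lemma 2.1(b). By Lévy reflection and Lemma 2.1(c), it has a reflecting ordinal. The Löwenheim–Skolem theorem in $M$ gives a countable one, a contradiction.

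**(2)⇒(3).** All constructible levels in this argument are relative to $z$. Write the given true $\Pi^1_2$ statement in its usual $\Pi_1$ form $\Phi$, which says that no tree in a certain family has a rank function. Then $\Phi$ holds in every level.

Let $J$ be the set of indices $e$ of $z$-recursive linear orderings for which some countable $\omega$-model of $\mathsf{KP}$ containing $z$ satisfies:

> The ordering $e$ is isomorphic to an ordinal $\rho$, and there is $\gamma\in C(0,\rho)$ such that $L_\gamma[z]\models\Phi+{}$"$\omega_n$ exists".

The set $J$ is $\Sigma^1_1(z)$. It contains every index of a well-ordering: for an ordering of type $\rho$, apply (2) to $\rho+1$. The set of indices of $z$-recursive well-orderings is not $\Sigma^1_1(z)$, so $J$ also contains an index of an ill-founded ordering.

Let $M$, $\rho_0$ and $\gamma_0$ be witnesses for such an index. Choose, outside $M$, a descending sequence $\rho_0>\rho_1>\cdots$ of ordinals of $M$. We construct ordinals $\gamma_k$ of $M$ and increasing finite sets $a_k$ such that, in $M$,
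$$\gamma_k\in C(k,\rho_k),\qquad\gamma_{k+1}\prec_k\gamma_k,\qquad a_k\subseteq L_{\gamma_k}[z].$$

Start with $a_0=\{z,\omega_n^{L_{\gamma_0}[z]}\}$, and fix an enumeration of all formulas. At stage $k$, consider the first $k$ formulas, with all choices of parameters from $a_k$. Form $a_{k+1}$ by adding a solution in $L_{\gamma_k}[z]$ to each one that has a solution there. Since $0<\rho_{k+1}<\rho_k$, Definition 1.1 provides a suitable $\gamma_{k+1}$ with $a_{k+1}\in L_{\gamma_{k+1}}[z]$.

Let $H=\bigcup_ka_k$, with the membership relation of $M$. For each formula with parameters in $H$, its truth value in $L_{\gamma_k}[z]$ is eventually constant, because $\gamma_{k+1}\prec_k\gamma_k$. By induction on formulas, this eventual value is its truth value in $H$. The existential step uses the solutions added during the construction.

Each $L_{\gamma_k}[z]$ satisfies $\Sigma_{k+1}$-separation, $\Sigma_{k+1}$-collection, $\Phi$, and "$\omega_n$ exists". Hence $H$ is an $\omega$-model of
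$$\mathsf{ZFC}^-+V=L[z]+\Phi+\text{“}\omega_n\text{ exists”}$$
containing $z$. By condensation, $\mathcal P^n(\omega)$ exists in $H$. This proves (3).

Finally, the reals of an $\omega$-model of $\mathsf{ZFC}^-$ form an $\omega$-model of $\mathsf Z_2$. Conversely, an $\omega$-model of $\mathsf Z_2$ containing $z$ interprets an $\omega$-model of $\mathsf{ZFC}^-+V=L[z]$ with the same $\Pi^1_2$ truths about $z$ [S, §§VII.3–5]. This gives the assertion for $n=0$. ∎
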